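\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Onp}{O_{p+1}(\R)\times O_{q+1}(\R)}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spt}{spt}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Minimal hypersurfaces asymptotic to Simons cones:\\ a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mazet's theorem that each Simons cone, area minimizing
or not, is the limit cone of at most two minimal hypersurfaces up to similarity.
The proof uses neither the Allard--Almgren theorem nor an asymptotic expansion.
\end{abstract}


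\section{Introduction}

Let $\Sigma$ be a minimal hypersurface of $\R^{n+2}$, always assumed smooth,
properly immersed and without boundary. By the monotonicity formula, the ratio
$$
\frac{\mathrm{Vol}(\Sigma\cap B(X,r))}{\omega_{n+1}r^{n+1}}
$$
of its volume in a ball to that of a flat disk grows with $r$ to a limit
$\theta_\infty(\Sigma)$, the density at infinity. If this number is finite,
$\Sigma$ looks like a minimal cone at every large scale, and one can ask whether
such a cone determines $\Sigma$.

We consider this question for the Simons cones, that is, the images by linear
isometries of
$$
C_{n,p}=\{(x,y)\in\R^{p+1}\times\R^{q+1}\ :\ q|x|^2=p|y|^2\},\qquad
p,q\ge1,\quad p+q=n.
$$
As in \cite{Maz}, $\Sigma$ is \emph{asymptotic} to a cone $C$ if, for some
sequence $R_i\to\infty$, the varifolds $\Sigma/R_i$ converge to $C$ with
multiplicity one. Our purpose is to give a simpler proof of the following result.

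\begin{thm}[Mazet \cite{Maz}]\label{th:main}
Let $n\ge2$. For each $p\in\{1,\dots,n-1\}$ there are minimal hypersurfaces
$\Sigma_{n,p,+}$ and $\Sigma_{n,p,-}$ asymptotic to $C_{n,p}$, such that every
minimal hypersurface of $\R^{n+2}$ asymptotic to a Simons cone is the image of
one of the $\Sigma_{n,p,\pm}$ by a similarity. When $n=2p$, one can take
$\Sigma_{n,p,+}=\Sigma_{n,p,-}$.
\end{thm}

For area-minimizing cones the theorem is due to Simon and Solomon \cite{SiSo}.
Edelen and Spolaor \cite{EdSp} later derived that case from a local regularity
theorem. The only proof we know that covers all $n$ and $p$ is the one in
\cite{Maz}. The additional cases include the cone over the Clifford torus, which
by Marques and Neves \cite{MaNe} accounts for the least density at infinity of a
non planar minimal hypersurface of $\R^4$.

Mazet starts from the convergence theorem of Allard and Almgren \cite{AlAl}. He
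improves its rate by iterating an eigenfunction expansion, until the height of
$\Sigma$ over the cone is radial up to $o(|X|^{-1})$; for $n=2$ this also takes a
flux computation. Alexandrov reflection \cite{Ale}, applied to a non compact
hypersurface as in Schoen's work \cite{Sch}, then shows that $\Sigma$ has the
symmetries of the cone. A phase portrait ends the proof.

We keep this plan, but two arguments remove most of the analysis. First,
reflection needs only that \emph{the distance from $\Sigma$ to the cone tends to
$0$}. This is seen by looking at midpoints of chords, and it makes the expansion,
the flux and the distinction between dimensions unnecessary. Second, this weak
information follows from \emph{a single blow-up}, performed where a weighted
distance to the cone is largest. There is no iteration, and we do not need to
know beforehand that the limit cone is unique \cite{AlAl,Sim1}. Apart from
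Allard's compactness and regularity theorems, only textbook facts are used.

Several ingredients are borrowed. Lemma~\ref{lem:kernel} is a known computation
\cite{AlAl,SiSo,Maz}. Moving the cone to cancel Jacobi fields goes back to
\cite{AlAl}; see \cite{EdSp,FaHa} for recent uses. Rescaling at the maximum of a
weighted quantity is a standard way to get linear estimates in gluing problems,
as in \cite{PaRi}. The midpoint function is essentially the Alexandrov function
of Korevaar, Kusner and Solomon \cite{KKS}, and evaluating the quadratic form of
the cone at reflected points is taken from \cite{Maz}.

Section~\ref{sec:prel} collects the classical facts we need.
Section~\ref{sec:sym} contains the two arguments above and proves that $\Sigma$
is symmetric. Section~\ref{sec:ode} constructs $\Sigma_{n,p,\pm}$ and concludes.


\section{Preliminary results}\label{sec:prel}

\subsection{Density at infinity and limit cones}

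We use the following results of varifold theory \cite{All,Sim2}.

\begin{itemize}
\item \emph{Compactness.} If $\theta_\infty(\Sigma)<\infty$ and
$\sigma_i\to\infty$, a subsequence of $\Sigma/\sigma_i$ converges to a stationary
integral cone with vertex $0$ and density $\theta_\infty(\Sigma)$, called a limit
cone of $\Sigma$. The supports converge locally in the Hausdorff sense.
\item \emph{Constancy.} In an open set, a stationary integral varifold supported
in a connected properly embedded submanifold of the same dimension is an integer
multiple of this submanifold.
\item \emph{Allard's regularity theorem.} If minimal hypersurfaces converge as
varifolds, the convergence is smooth and one-sheeted wherever the limit is a
smooth embedded hypersurface of multiplicity one.
\end{itemize}

We also recall that minimal hypersurfaces are real analytic. So two connected
properly embedded ones that share an open piece are equal.

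\subsection{The Simons cones}

Fix $p,q\ge1$ and put $n=p+q$, $C=C_{n,p}$ and $G=\Onp$. The cone $C$ is the zero
set of $Q(x,y)=q|x|^2-p|y|^2$, and its link is
$S=\sqrt{p/n}\,\Sph^p\times\sqrt{q/n}\,\Sph^q$. The points of
$C^*=C\setminus\{0\}$ and the unit normal there are
$$
X=r\Big(\sqrt{\tfrac pn}\,\xi,\sqrt{\tfrac qn}\,\eta\Big),\qquad
N(X)=\Big(\sqrt{\tfrac qn}\,\xi,-\sqrt{\tfrac pn}\,\eta\Big),
$$
with $r>0$, $\xi\in\Sph^p$ and $\eta\in\Sph^q$. We write
$A=C\cap\{\frac12\le r\le2\}$. The distance to $C$ is
$d(x,y)=\big|\sqrt{q/n}\,|x|-\sqrt{p/n}\,|y|\big|$. For $X\in C^*$ and $|u|/r$
small, we have
\begin{equation}\label{eq:dQ}
d(X+uN)=|u|,\qquad Q(X+uN)=u\big(2\sqrt{pq}\,r+(q-p)u\big).
\end{equation}

\begin{lem}\label{lem:basic}
Let $\Sigma$ be a minimal hypersurface asymptotic to $C$. Then $\Sigma$ is
connected and embedded, and any limit cone of $\Sigma$ supported in $C$ is $C$
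with multiplicity one.
\end{lem}

\begin{proof}
By Crofton's formula, the volume of a hypersurface of $\Sph^{n+1}$ is
proportional to its mean number of intersections with a great circle. This number
is $2$ for an equator. Almost every great circle meets the quadric $S$ at most
$4$ times, and those near $\{y=0\}$ miss it. Hence
$\theta_\infty(\Sigma)=\mathrm{Vol}(S)/\mathrm{Vol}(\Sph^n)<2$. By monotonicity,
a double point or a second component would force $\theta_\infty(\Sigma)\ge2$.

Since $C^*$ is connected, a limit cone supported in $C$ is a multiple of $C$. It
has the same density as $C$, so the multiplicity is one.
\end{proof}

\subsection{The minimal surface equation}

Let minimal hypersurfaces $M_i$ converge to $C$ as varifolds. By Allard's
theorem, on larger and larger annuli $M_i$ is the normal graph
$\{X+u_i(X)N(X)\}$ of a function $u_i$, and $u_i\to0$ in $C^\infty_{loc}(C^*)$.
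Let $\cH(u)$ be the mean curvature of the graph of $u$. As $\cH(u_i)=\cH(0)=0$,
the function $u_i$ is annihilated by the linear operator
$\int_0^1D\cH(tu_i)\,dt$. The coefficients of this operator converge smoothly to
those of the Jacobi operator
$$
L=\Delta_C+|\mathrm{II}_C|^2
=\partial_r^2+\frac nr\,\partial_r+\frac1{r^2}(\Delta_S+n).
$$
Interior Schauder estimates \cite{GiTr} therefore give the following.

\begin{lem}\label{lem:lin}
If $m_i>0$ and $u_i/m_i$ is locally uniformly bounded, then a subsequence of
$u_i/m_i$ converges in $C^\infty_{loc}(C^*)$ to a solution of $Lv=0$.
\end{lem}

\subsection{The kernel of the linearized operator}

Let $\fk$ be the vector space of Killing fields $K(x,y)=(x_0+By,\,y_0-B^Tx)$,
where $(x_0,y_0)\in\R^{n+2}$ and $B$ is a $(p+1)\times(q+1)$ matrix. On $C^*$,
$$
\langle K,N\rangle=\sqrt{\tfrac qn}\,\langle x_0,\xi\rangle
-\sqrt{\tfrac pn}\,\langle y_0,\eta\rangle+r\langle\xi,B\eta\rangle .
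$$
Let $\cJ$ be the space of these functions. It is invariant by dilations, its
elements are affine functions of $r$ along each ray, and
$K\mapsto\langle K,N\rangle$ is an isomorphism from $\fk$ to $\cJ$.

\begin{lem}\label{lem:kernel}
There is $\eps>0$ such that every solution of $Lv=0$ on $C^*$ with
$|v|\le r^{-\eps}+r^{1+\eps}$ belongs to $\cJ$.
\end{lem}

\begin{proof}
Products of spherical harmonics of degree $k$ in $\xi$ and $l$ in $\eta$ form a
complete system of eigenfunctions of $-\Delta_S$, with eigenvalues
$$
\mu=\tfrac np\,k(k+p-1)+\tfrac nq\,l(l+q-1).
$$
The coefficient of $v$ along such an eigenfunction is a combination of the powers
$r^\gamma$ given by the two distinct roots of $\gamma^2+(n-1)\gamma+n=\mu$.
\begin{itemize}
\item If $k=l=0$, then $\mu=0$ and both roots have real part at most $-\frac12$.
\item If $k+l=1$, then $\mu=n$ and the roots are $0$ and $1-n$.
\item If $k=l=1$, then $\mu=2n$ and the roots are $1$ and $-n$.
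\item Otherwise $\mu>2n$; one root is above $1$ and the other is below $-n$.
\end{itemize}
Choose $\eps\in(0,\frac12)$ so that no root lies in $(1,1+\eps]$. The bound on
$v$ as $r\to0$ and as $r\to\infty$ leaves only $\gamma=0$ with $k+l=1$, and
$\gamma=1$ with $k=l=1$. These terms span $\cJ$.
\end{proof}

We fix this $\eps$ and set $w(r)=r^{-\eps}+r^{1+\eps}$.


\section{Symmetries of minimal hypersurfaces asymptotic to Simons cones}
\label{sec:sym}

The heart of Theorem~\ref{th:main} is the following statement.

\begin{thm}\label{th:sym}
Every minimal hypersurface $\Sigma$ asymptotic to $C$ has a $G$-invariant
translate.
\end{thm}

We first find the translation, then prove the invariance.

\subsection{Asymptotic behaviour of $\Sigma$}

\begin{prop}\label{prop:asymp}
If $\Sigma$ is a minimal hypersurface asymptotic to $C$, there is a constant $c$
such that $d(X)\le c|X|^{-\eps}$ on some translate of $\Sigma$.
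\end{prop}

\begin{proof}
Let $R_i\to\infty$ be such that $\Sigma/R_i\to C$.

\medskip\noindent\emph{Step 1: positioning $\Sigma$ at scale $R_i$.}
For $K\in\fk$ small and $i$ large, the image of $\Sigma/R_i$ by the rigid motion
$e^K$ is, near $A$, a normal graph over $C$. Let $F_i(K)$ be the
$L^2(A)$-orthogonal projection of its graph function onto $\cJ$. Near $K=0$, the
maps $F_i:\fk\to\cJ$ converge in $C^1$ to the map $F$ defined with $C$ in place
of $\Sigma/R_i$. We have $F(0)=0$, and $DF(0):K\mapsto\langle K,N\rangle$ is
invertible. By the inverse function theorem, $F_i(K_i)=0$ for some $K_i\to0$. We
set
$$
\Sigma_i=R_i\,e^{K_i}(\Sigma/R_i)=O_i\Sigma+P_i,
$$
where the rotations $O_i$ tend to the identity and $|P_i|=o(R_i)$. Then
$\Sigma_i/R_i\to C$, and the graph function of $\Sigma_i/R_i$ is orthogonal to
$\cJ$ in $L^2(A)$.

\medskip\noindent\emph{Step 2: the worst point.}
Since $d(X)\le|X|$, the quotient $d(X)/w(|X|/R_i)$ tends to $0$ as $X\to0$ and as
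$|X|\to\infty$. It is not identically $0$ on $\Sigma_i$, for otherwise the smooth
hypersurface $\Sigma_i$ would equal $C$. So it has a positive maximum on
$\Sigma_i$, at a point $X_i\ne0$. Put
$$
\sigma_i=\max(|X_i|,|P_i|).
$$
For $X\in\Sigma_i\setminus\{0\}$ we get
$$
d(X)\le d(X_i)\frac{w(|X|/R_i)}{w(|X_i|/R_i)}
\le\sigma_i^{1+\eps}\big(|X|^{-\eps}+R_i^{-1-2\eps}|X|^{1+\eps}\big).
$$
If $(\sigma_i)$ has a bounded subsequence, we may assume that $P_i$ converges,
and the proposition follows by passing to the limit. We therefore suppose that
$\sigma_i\to\infty$ and look for a contradiction.

Let $M_i=\Sigma_i/\sigma_i$, $Z_i=X_i/\sigma_i$, $\lambda_i=\sigma_i/R_i$ and
$w_i(r)=w(\lambda_ir)/w(\lambda_i)$. The choice of $X_i$ means that
\begin{equation}\label{eq:max}
d(X)\le m_i\,w_i(|X|)\quad\text{on }M_i\setminus\{0\},\qquad\text{where }
m_i=\frac{d(Z_i)}{w_i(|Z_i|)}>0.
\end{equation}
Along a subsequence, $\lambda_i\to\lambda\in[0,\infty]$, $P_i/\sigma_i\to P$ and
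$M_i\to T+P$, where $T$ is a limit cone of $\Sigma$. Each $w_i$ is a convex
combination of $r^{-\eps}$ and $r^{1+\eps}$. So is their limit $w_\infty$, which
is $r^{-\eps}$ if $\lambda=0$ and $r^{1+\eps}$ if $\lambda=\infty$. Note that
$\lambda>0$ implies $P=0$, and that $P=0$ implies $|Z_i|=1$ and
$m_i=d(Z_i)\le1$ for large $i$.

\medskip\noindent\emph{Step 3: $T=C$ and $P=0$.}
If $0<\lambda<\infty$, this holds because $\Sigma_i/R_i\to C$.

If $\lambda=\infty$, then $P=0$ and \eqref{eq:max} gives
$d(tY)\le|tY|^{1+\eps}$ for $Y\in\spt T$ and $t>0$. Dividing by $t$ and letting
$t\to0$, we find $d(Y)=0$. So $T=C$ by Lemma~\ref{lem:basic}.

If $\lambda=0$, then $d(Z_i)\le|Z_i|\le1$ gives
$m_i\le\lambda_i^\eps w(\lambda_i)\to1$. So \eqref{eq:max} gives
$d(tY+P)\le|tY+P|^{-\eps}$ for $Y\in\spt T\setminus\{0\}$ and $t$ large. Dividing
by $t$ and letting $t\to\infty$, we find $d(Y)=0$, so again $T=C$. The same
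inequality now yields
$$
|\langle P,N(Y)\rangle|=\lim_{t\to\infty}d(tY+P)=0\qquad\text{for all }Y\in C^*.
$$
The normals of $C^*$ span $\R^{n+2}$, so $P=0$.

\medskip\noindent\emph{Step 4: linearization.}
We now know that $M_i\to C$, $|Z_i|=1$ and $m_i=d(Z_i)$. Let $u_i$ be the graph
function of $M_i$. By \eqref{eq:dQ}, \eqref{eq:max} and Lemma~\ref{lem:lin}, a
subsequence of $u_i/m_i$ converges to a solution of $Lv=0$ with
$|v|\le w_\infty\le w$. Moreover $|v|=1$ at a limit point of $(Z_i)$. By
Lemma~\ref{lem:kernel}, $v$ is a nonzero element of $\cJ$.

A nonzero affine function of $r\in(0,\infty)$ is dominated neither by $r^{-\eps}$
nor by $r^{1+\eps}$. Hence $0<\lambda<\infty$. By Step~1, $u_i$ is orthogonal to
$\cJ$ in $L^2(A/\lambda_i)$. Thus $v$ is orthogonal to itself in
$L^2(A/\lambda)$, which is impossible for a nonzero element of $\cJ$.
\end{proof}

\subsection{Alexandrov reflection}

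We translate $\Sigma$ as in Proposition~\ref{prop:asymp}, and retain only that
\begin{equation}\label{eq:o1}
d(X)\to0\qquad\text{as }|X|\to\infty\text{ in }\Sigma.
\end{equation}
By Lemma~\ref{lem:basic}, this implies that $\Sigma/R\to C$ as $R\to\infty$.

Fix a unit vector $e\in\R^{p+1}\times\{0\}$, and let $S_s$ be the reflection in
the hyperplane $\{\langle X,e\rangle=s\}$. A \emph{chord} is a pair of distinct
points $X,X'\in\Sigma$ with $X-X'$ parallel to $e$. Its \emph{height} is that of
its midpoint, $h=\frac12\langle X+X',e\rangle$. Thus $X'=S_hX$, and
\begin{equation}\label{eq:chord}
2q\,|h|=\frac{|Q(X)-Q(X')|}{|X-X'|}.
\end{equation}

\begin{lem}\label{lem:chord}
If $(X_i,X_i')$ are chords and $|X_i|\to\infty$, their heights tend to $0$.
\end{lem}

\begin{proof}
Let $\rho_i=|X_i|$. Since $d$ is bounded on $\Sigma$, we have
$|X|=\sqrt{n/q}\,|y|+O(1)$ there. The two ends of a chord have the same $y$, so
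$|X_i'|/\rho_i\to1$. Hence, for large $i$, both $X_i/\rho_i$ and $X_i'/\rho_i$
lie in the part $A_i$ of $\Sigma/\rho_i$ that is the graph of a function $u_i$
over $A$.

By \eqref{eq:o1}, $\rho_iu_i\to0$ locally uniformly on $C^*$, hence in $C^1(A)$
by Lemma~\ref{lem:lin}. By \eqref{eq:dQ}, the function $\rho_iQ(X+u_iN)$ also
tends to $0$ in $C^1(A)$. Since $A_i$ converges smoothly to the compact embedded
manifold $A$, the Lipschitz constant of $\rho_iQ$ on $A_i$, for the Euclidean
distance, tends to $0$. As $Q$ is homogeneous of degree $2$, this constant bounds
the right-hand side of \eqref{eq:chord} for the chord $(X_i,X_i')$.
\end{proof}

\begin{lem}\label{lem:refl}
We have $S_0(\Sigma)=\Sigma$.
\end{lem}

\begin{proof}
A line $(0,y)+\R e$ with $y\ne0$ crosses $C$ transversally twice, so it meets
$\Sigma/R$ twice for large $R$. Hence chords exist. Let $h_0$ be the supremum of
$|h|$ over all chords. It is approached by a bounded sequence of chords: this
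follows from Lemma~\ref{lem:chord} if $h_0>0$, and is trivial if $h_0=0$. After
taking a subsequence and possibly replacing $e$ by $-e$, their heights tend to
$h_0$ and their ends tend to points $X$ and $X'=S_{h_0}X$ of $\Sigma$. We claim
that $S_{h_0}(\Sigma)$ and $\Sigma$ share an open piece.

Suppose that $X\ne X'$, and let $D$ be a small disk around $X$ in $\Sigma$. For
$s$ slightly larger than $h_0$, the disk $S_s(D)$ misses $\Sigma$, because no
chord has height $s$. So it lies on one side of $\Sigma$ near $X'$. In the limit,
$S_{h_0}(D)$ lies weakly on one side of $\Sigma$ and touches it at $X'$. The
strong maximum principle gives the claim.

Suppose that $X=X'$. Then $e$ is tangent to $\Sigma$ at $X$. Near $X$, write
$\Sigma$ as the graph of a function $f(t,z)$, $|t|,|z|<\delta$, over its tangent
hyperplane, where $X$ is the origin and $t$ is the coordinate along $e$. The
difference $f(t,z)-f(t',z)$ has no zero on the connected set $\{|t'|<t\}$, since
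a zero would give a chord of height $h_0+(t+t')/2>h_0$. So
$g(t,z)=f(t,z)-f(-t,z)$ does not change sign on $\{t>0\}$. Now $g$ is the
difference of two solutions of the minimal surface equation, it vanishes on
$\{t=0\}$, and $\nabla g(0)=0$. By the strong maximum principle and Hopf's
boundary point lemma \cite{GiTr}, $g\equiv0$. The claim is proved.

By analyticity, $S_{h_0}(\Sigma)=\Sigma$. Since $\langle Y,e\rangle$ is unbounded
for $Y\in\Sigma$, there are chords $(Y,S_{h_0}Y)$ of height $h_0$ with $|Y|$
arbitrarily large. Lemma~\ref{lem:chord} then gives $h_0=0$.
\end{proof}

Exchanging the roles of the two factors, we get Lemma~\ref{lem:refl} for unit
vectors $e\in\{0\}\times\R^{q+1}$ as well. The reflections so obtained generate
$G$, which proves Theorem~\ref{th:sym}.


\section{Minimal hypersurfaces invariant by $\Onp$}\label{sec:ode}

These hypersurfaces are well known \cite{BDG,ABPRS,Ilm,Maz}. We need only those
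that meet $\{x=0\}\cup\{y=0\}$, and for them the monotonicity formula can replace
the phase portrait.

A $G$-invariant hypersurface is generated by a curve in the quadrant of
$(a,b)=(|x|,|y|)$. Where $a,b>0$, it is minimal exactly when the curve is
critical for $\int a^pb^q\,ds$. If the unit tangent is $(\cos\phi,\sin\phi)$,
this reads
\begin{equation}\label{eq:ode}
\frac{d\phi}{ds}=q\,\frac{\cos\phi}b-p\,\frac{\sin\phi}a.
\end{equation}

\begin{prop}\label{prop:ode}
There is exactly one germ of minimal hypersurface of the form $\{|x|=f(|y|)\}$
with $f$ of class $C^2$, $f(0)=1$ and $f'(0)=0$. It extends to a connected
properly embedded minimal hypersurface $\Sigma_{n,p,+}$ asymptotic to $C$.
\end{prop}

\begin{proof}
For a curve $a=f(b)$, put $z=\cos\phi=f'/\sqrt{1+f'^2}$. Equation \eqref{eq:ode}
becomes $z'+qz/b=p\sqrt{1-z^2}/f$. With the initial conditions, this is
equivalent to
$$
f(b)=1+\int_0^b\frac{z(t)\,dt}{\sqrt{1-z(t)^2}},\qquad
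z(b)=p\int_0^b\Big(\frac tb\Big)^q\frac{\sqrt{1-z(t)^2}}{f(t)}\,dt .
$$
Since $0\le t/b\le1$, Picard's contraction argument gives a unique continuous
solution on a short interval $[0,\delta]$. Both $z/b$ and $z'$ tend to $p/(q+1)$
as $b\to0$. So the hypersurface is $C^2$ and minimal, hence analytic.

To continue the curve, write $(a,b)=e^\rho(\cos\theta,\sin\theta)$,
$\alpha=\phi-\theta$ and $V(\theta)=\cos^p\theta\sin^q\theta$. If the curve is
run at speed $e^\rho$, then \eqref{eq:ode} becomes
$$
\dot\rho=\cos\alpha,\qquad\dot\theta=\sin\alpha,\qquad
\dot\alpha=\frac{V'(\theta)}{V(\theta)}\cos\alpha-(n+1)\sin\alpha .
$$
The function $E=V(\theta)\cos\alpha$, which is the volume ratio in
$B(0,e^\rho)$ up to a constant factor, satisfies
$$
\dot E=(n+1)V(\theta)\sin^2\alpha\ge0 .
$$
For small $b>0$, both $\theta$ and $\phi$ lie in $(0,\frac\pi2)$, so $E>0$. From
such a point on, $E\ge E_0>0$. Hence $(\theta,\alpha)$ stays in a compact subset
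of $(0,\frac\pi2)\times(-\frac\pi2,\frac\pi2)$, the solution exists for all later
times, and $\dot\rho\ge E_0$. The curve therefore generates a connected properly
embedded minimal hypersurface $\Sigma_{n,p,+}$, whose volume in $B(0,R)$ is
$O(R^{n+1})$.

The $\omega$-limit set of $(\theta,\alpha)$ is invariant by the flow, and $E$ is
constant on it. On this set we thus have $\alpha=0$, then $\dot\alpha=0$, and so
$V'(\theta)=0$. Hence $\alpha\to0$ and $\tan^2\theta\to q/p$, which shows that
$\Sigma_{n,p,+}/R\to C$ with multiplicity one.
\end{proof}

Let $\Sigma_{n,p,-}$ be the image of $\Sigma_{n,q,+}$ by the isometry that swaps
the two factors. It is asymptotic to $C$. If $p=q$ it is congruent to
$\Sigma_{n,p,+}$, so a single model is enough in that case.

\begin{proof}[Proof of Theorem~\ref{th:main}]
After an isometry, $\Sigma$ is asymptotic to $C=C_{n,p}$ and, by
Theorem~\ref{th:sym}, $G$-invariant. Take unit vectors
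$e\in\R^{p+1}\times\{0\}$ and $e'\in\{0\}\times\R^{q+1}$. For large $R$, the
quarter circle from $Re$ to $Re'$ crosses $\Sigma$ exactly once, transversally. A
properly embedded hypersurface separates $\R^{n+2}$, so $\Sigma$ also meets one
of the segments $[0,Re]$ and $[0,Re']$. It does not contain $0$, because no
hyperplane is $G$-invariant. After a homothety, $\Sigma$ contains $e$ or $e'$.

Suppose that $e\in\Sigma$. The normal line at $e$ is invariant by $O_{q+1}(\R)$,
so it lies in $\R^{p+1}\times\{0\}$. It is also orthogonal to the orbit
$\Sph^p\times\{0\}\subset\Sigma$, so it is $\R e$. By invariance, $\Sigma$ has
the form $\{|x|=f(|y|)\}$ near this orbit, with $f(0)=1$ and $f'(0)=0$.
Proposition~\ref{prop:ode} and analyticity give $\Sigma=\Sigma_{n,p,+}$. If
$e'\in\Sigma$, the same argument gives $\Sigma=\Sigma_{n,p,-}$.
\end{proof}


\end{document}
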